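\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\of}{\subseteq}
\newcommand{\set}[1]{\{\,{#1}\,\}}
\newcommand{\st}{\mid}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\image}{\mathbin{\hbox{\tt\char'42}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\RO}{RO}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\GCH}{{\rm GCH}}

\begin{document}

\begin{abstract}
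We prove in \ZFC\ that strong, Woodin, Shelah, $n$-superstrong and almost $n$-huge cardinals are always witnessed by well-founded Boolean
ultrapowers. An extender embedding $j:V\to M$ of length $\lambda$ with $H_\lambda\of M$ is itself a Boolean ultrapower whenever $\lambda$ is
regular. If $\lambda$ is a singular strong limit cardinal that is regular in $M$, then $j$ is a Boolean ultrapower exactly when
$j\image\cf(\lambda)\notin M$. These results use neither the \GCH\ nor square principles, and they answer, for these embeddings, a question
of Hamkins and Seabold.
\end{abstract}

\title{Extender embeddings as well-founded Boolean ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
 \tiny\tableofcontents
\end{quote}

An ultrafilter $U$ on a complete Boolean algebra $\B$ determines an elementary embedding $j_U:V\to M$, the Boolean ultrapower, together with
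an $M$-generic filter on $j_U(\B)$. Hamkins and Seabold \cite{HS12} studied the case where $M$ is well-founded. Their examples come from
measures on sets, from strong compactness and from P\v{r}\'{\i}kr\'y forcing, and they closed by asking which other large cardinal embeddings
arise in this way, singling out the extender embeddings. The $\omega$-th iterate of a normal measure is a Boolean ultrapower by a theorem of
Bukovsk\'y \cite{Buk77}, and Fuchs and Hamkins \cite{FH17} obtained both positive and negative results for longer iterations. Ultrafilters on
Cohen algebras, again obtained from strong compactness, are used in \cite{KTT18}, and generic filters over iterated extender ultrapowers are
studied in \cite{Mer03} and \cite{Hay23}. The work closest to ours concerns Woodin's argument for violating the \GCH\ at a measurable
cardinal. Ben Shalom \cite{BS17} showed how to build the Cohen generic needed there over a $(\kappa,\lambda)$-extender ultrapower without
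further forcing, and Gitik and Keshet \cite{GK26} extended his construction to arbitrarily large $\lambda$. They assume the \GCH\ and, beyond
$\kappa^{+\kappa}$, square sequences. Those papers do not discuss Boolean ultrapowers, but their method applies to them under the same
hypotheses, as we shall explain.

In this article we realize extender embeddings as Boolean ultrapowers in \ZFC\ alone. Our main result, theorem \ref{Theorem.Main}, concerns
the embeddings $j:V\to M$ given by an extender, short or long, whose length is a cardinal $\lambda$ with $H_\lambda\of M$. If $\lambda$ is
regular, then $j$ is a Boolean ultrapower. If $\lambda$ is a singular strong limit cardinal that is regular in $M$, then $j$ is a Boolean
ultrapower if and only if $j\image\cf(\lambda)\notin M$. The idea is to add Cohen subsets to the strength $\lambda$ of the embedding, rather
than to the image of its critical point. Small conditions then belong to $M$ automatically, and this takes the place of the combinatorial
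hypotheses. We deduce that strong, Woodin, Shelah and $n$-superstrong cardinals are witnessed by Boolean ultrapowers, while the extender
embedding of an $\omega$-superstrong cardinal is never one. When $\lambda$ is singular in $M$, our necessary condition still applies, but we
have not been able to prove its sufficiency in \ZFC.

We collect the background in \S\ref{Section.Review}. The forcing is introduced in \S\ref{Section.Regular}, where we treat regular lengths,
and \S\ref{Section.Singular} contains the more delicate construction for singular lengths. In \S\ref{Section.Obstruction} we find the
obstruction and assemble the main theorem. In \S\ref{Section.Squares} we use the method of Ben Shalom, Gitik and Keshet to complete the
classification of short extenders under their hypotheses. The applications to large cardinals and the remaining questions are in
\S\ref{Section.LargeCardinals}.

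\section{A brief review of Boolean ultrapowers and extenders}\label{Section.Review}

Throughout, $j:V\to M$ is a nontrivial elementary embedding into a transitive class, definable from parameters, and $\kappa$ is its critical
point. We write $j\image X$ for the pointwise image of $X$. By a {\it Boolean ultrapower} we always mean a well-founded one, taken by an
ultrafilter $U\in V$ and identified with its transitive collapse. It has the form $j_U:V\to N\of N[G]\of V$, where $G\of j_U(\B)$ is
$N$-generic. We use the following results of Hamkins and Seabold \cite[theorems 39, 28 and 31, corollary 29]{HS12}.

\begin{theorem}[Hamkins and Seabold]\label{Theorem.HS}
Let $U$ be an ultrafilter on a complete Boolean algebra $\B$.
\begin{enumerate}
 \item Suppose that $j:V\to M$ is elementary and $H\of j(\B)$ is a filter that includes $j\image U$ and contains an element $b_A$ of $j(A)$
     for every maximal antichain $A\of\B$. Then $[f]_U\mapsto j(f)(b_A)$, for $f:A\to V$, defines an elementary embedding $k$ of the
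     ultrapower by $U$ into $M$, with $k\circ j_U=j$. In particular, that ultrapower is well-founded.
 \item If $j_U:V\to N\of N[G]$ is well-founded and $j_U\image\theta\in N[G]$, then ${}^\theta N[G]\of N[G]$. If in addition $\B$ is
     ${<}\delta$-distributive and $\theta<j_U(\delta)$, then ${}^\theta N\of N$.
 \item If $\B$ is a power set algebra, then $j_U$ is the classical ultrapower by $U$.
\end{enumerate}
\end{theorem}

A {\it Boolean factor} of $j$ is a Boolean ultrapower $j_U:V\to N$ together with an elementary $k:N\to M$ such that $k\circ j_U=j$. We shall
obtain these from partial orders.

\begin{lemma}\label{Lemma.Factor}
Suppose that $\P$ is a separative partial order and $F\of j(\P)$ is a directed set meeting $j(A)$ for every maximal antichain $A\of\P$. Then
$j$ has a Boolean factor, by an ultrafilter on $\RO(\P)$, such that $\ran(k)$ contains the element of $F\cap j(A)$ for every such $A$.
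\end{lemma}

\begin{proof}
Let $\B=\RO(\P)$ and let $H$ be the filter on $j(\B)$ generated by $F$. Every maximal antichain of $\B$ is refined by one contained in $\P$,
and so $H$ meets the image of every maximal antichain of $\B$. In particular, $U=\set{b\in\B\st j(b)\in H}$ is an ultrafilter. Apply theorem
\ref{Theorem.HS}(1), and take $f$ to be the identity on $A$.
\end{proof}

\begin{definition}\rm
The embedding $j$ is {\it generated by} an ordinal $\lambda$ if $M=\set{j(f)(a)\st f\in V,\ a<\lambda}$. For a cardinal $\lambda>\kappa$, it
is {\it $\lambda$-strong} if every bounded subset of $\lambda$ is in $M$, or equivalently, if $H_\lambda\of M$. If both properties hold,
then $j$ is a {\it strong extender embedding of length $\lambda$}. It is {\it short} if $\lambda\leq j(\kappa)$.
\end{definition}

The {\it width} of a strong extender embedding of length $\lambda$ is the least ordinal $\delta$ with $j(\delta)\geq\lambda$. This is a
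cardinal with $\kappa\leq\delta\leq\lambda$, and only functions $f$ with domain $\delta$ are needed to generate $M$. If $j$ is
$\lambda$-strong, then $V$ and $M$ agree on cardinals and cofinalities below $\lambda$, and if $\lambda$ is a strong limit, then they also
agree on exponentiation there.

Suppose that $k:N\to M$ is elementary, $k\circ i=j$ for an elementary $i:V\to N$, and $\lambda\of\ran(k)$. We shall use two observations
about this situation. First, if $j$ is generated by $\lambda$, then $\ran(k)=M$, and so $i=j$. Second, $k$ fixes every ordinal below
$\lambda$, and if $\beta<\lambda$ and $|V_\beta|^M\leq\lambda$, then $V_\beta^M\of N$ and $k$ fixes it pointwise. The reason is that
$\ran(k)$ contains a bijection of $|V_\beta|^M$ with $V_\beta^M$, so that it includes $V_\beta^M$, and $k^{-1}$ is the transitive collapse.

\section{Extenders of regular length}\label{Section.Regular}

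To realize $j$ as a Boolean ultrapower, we must provide a name for each of its generators. We shall do so with a generic function $s$
satisfying $s(j(\alpha))=\alpha$ for all $\alpha<\lambda$. The idea of prescribing a Cohen generic on the range of $j$ comes from Woodin's
surgery argument, for which see \cite{Cum10}.

The following notation is used in this section and the next. Assume that $j$ is $\lambda$-strong, that $\lambda$ is regular in $M$, and that
$\delta<\lambda$ is an infinite cardinal with
$$(\lambda^{<\lambda})^M\leq j(\delta).$$
Let $\Fn(I,J,\gamma)$ be the set of partial functions from $I$ to $J$ of size less than $\gamma$, ordered by reverse inclusion. For regular
$\gamma$, the forcing $\Fn(I,\gamma,\gamma)$ is $(\gamma^{<\gamma})^+$-c.c.\ \cite[VII.6.10]{Kun80}. Let
$$\P=\bigoplus\set{\Fn(\lambda,\gamma,\gamma)\st \gamma\text{ is infinite and regular, and }\gamma^{<\gamma}\leq\delta}$$
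be the lottery sum, that is, the disjoint union, with conditions in different summands incompatible. Every antichain $A\of\P$ has size at
most $\delta$, and so does its support $\supp(A)=\bigcup_{p\in A}\dom(p)$. By our assumption on $\delta$, one summand of $j(\P)$ is
$$\Q=\Fn(j(\lambda),\lambda,\lambda)^M.$$
For an antichain $A\of\P$, let $A^*=j(A)\cap\Q$ and $x_A=\bigcup_{a\in A^*}\dom(a)$. Thus $x_A\in M$, $x_A\of j(\supp(A))$ and
$|x_A|^M\leq(\lambda^{<\lambda})^M$. If $A$ is maximal in $\P$, then $A^*$ is maximal in $\Q$. Finally, let
$$\Delta=\set{\seq{j(\alpha),\alpha}\st\alpha<\lambda},$$
and call a partial function $p$ from $j(\lambda)$ to $\lambda$ {\it admissible} if $p\cup\Delta$ is a function. An admissible function need
not belong to $M$. Note that for $X\of\lambda$, the restriction $\Delta\restrict j(X)$ has size $|X|$ and range $X$.

\begin{lemma}\label{Lemma.Admissible}
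If some admissible function $p$ extends a member of $A^*$ for every maximal antichain $A\of\P$, then $j$ has a Boolean factor, by an
ultrafilter on $\RO(\P)$, with $\lambda\of\ran(k)$.
\end{lemma}

\begin{proof}
Apply lemma \ref{Lemma.Factor} to $F=\set{q\in\Q\st q\of p\cup\Delta}$. For $\alpha<\lambda$, the conditions with domain $\{\alpha\}$, taken
from all summands, form a maximal antichain $A$. The member of $F\cap j(A)$ is $\{\seq{j(\alpha),\alpha}\}$, and so $\alpha\in\ran(k)$.
\end{proof}

\begin{theorem}\label{Theorem.RegularFactor}
Suppose that $\lambda$ is regular, $j:V\to M$ is $\lambda$-strong, and $\delta<\lambda$ is an infinite cardinal with
$(\lambda^{<\lambda})^M\leq j(\delta)$ and $\lambda^\delta=\lambda$. Then $j$ has a Boolean factor with $\lambda\of\ran(k)$, by an
ultrafilter on a $\delta^+$-c.c.\ algebra of size $\lambda$.
\end{theorem}

\begin{proof}
Since $\lambda^\delta=\lambda$, the algebra $\RO(\P)$ has size $\lambda$, and we may list the maximal antichains of $\P$ as
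$\seq{A_\xi\st\xi<\lambda}$. We build an increasing sequence of admissible functions $p_\xi$, each of size less than $\lambda$, beginning
with $p_0=\emptyset$ and taking unions at limits.

Given $p_\xi$, let $A=A_\xi$ and $r=(p_\xi\cup\Delta)\restrict x_A$. Since $x_A\of j(\supp(A))$, the function $\Delta$ contributes at most
$\delta$ points to $r$, and so $|r|<\lambda$. There is in $M$ an injection of $x_A$ into ${}^{<\lambda}\lambda$. It carries $r$ to a subset
of $H_\lambda$ of size less than $\lambda$, which belongs to $H_\lambda\of M$ by the regularity of $\lambda$. So $r\in M$, and hence
$r\in\Q$. Choose $a\in A^*$ compatible with $r$. Because $\dom(a)\of x_A$, the function $p_{\xi+1}=p_\xi\cup a$ is admissible. Now lemma
\ref{Lemma.Admissible} applies to $\bigcup_{\xi<\lambda}p_\xi$.
\end{proof}

When $j$ is generated by $\lambda$, the arithmetic hypotheses can be removed.

\begin{theorem}\label{Theorem.Regular}
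Every strong extender embedding of regular length is a Boolean ultrapower.
\end{theorem}

\begin{proof}
Let $j:V\to M$ have length $\lambda$ and width $\delta_0$. If $\delta_0=\lambda$, then $\lambda$ is closed under $j$, and so the supremum
$\kappa_\omega$ of the critical sequence is less than $\lambda$. This gives $j\image\kappa_\omega\in M$, contrary to Kunen's theorem
\cite{Kun71}. Hence $\delta_0<\lambda$, and $j\image\delta_0$, being a bounded subset of $\lambda$, is in $M$.

Suppose first that $2^{\delta_0}\geq\lambda$. The elementary substructure $\set{j(f)(j\image\delta_0)\st f\in V}$ of $M$ contains every
$Y\of\delta_0$, since $Y$ is the preimage of $j(Y)$ under the increasing enumeration of $j\image\delta_0$. It also contains a bijection of
$P(\delta_0)$ with $(2^{\delta_0})^M\geq\lambda$. So it includes $\lambda$, and therefore it is all of $M$. Thus $j$ is a classical
ultrapower, and theorem \ref{Theorem.HS}(3) applies.

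Otherwise, let $\delta=2^{\delta_0}<\lambda$. Since $\lambda\leq j(\delta_0)$, we have $(\lambda^{<\lambda})^M\leq j(\delta)$. Every ordinal
below $j(\delta)$ is $j(f)(a)$ for some $f:\delta_0\to\delta$ and $a<\lambda$, and so $|j(\delta)|\leq\lambda$. As ${}^\delta\lambda\of
H_\lambda\of M$, it follows that $\lambda^\delta\leq|(\lambda^{<\lambda})^M|\leq\lambda$. Theorem \ref{Theorem.RegularFactor} now provides a
Boolean factor with $\lambda\of\ran(k)$, and this factor is $j$ itself.
\end{proof}

\section{Extenders of singular length}\label{Section.Singular}

The previous construction does not reach the superstrong cardinals, whose embeddings can have a target $j(\kappa)$ that is singular in $V$.
Two things go wrong at a singular length $\lambda$. A function of size less than $\lambda$ need not be in $M$, and a union of few such
functions can have size $\lambda$. In this section we overcome both difficulties, provided that $\lambda$ is regular in $M$.

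\begin{theorem}\label{Theorem.Singular}
Suppose that $j:V\to M$ is a strong extender embedding of length $\lambda$, where $\lambda$ is a singular strong limit cardinal that is
regular in $M$. If $j\image\cf(\lambda)\notin M$, then $j$ is a Boolean ultrapower.
\end{theorem}

The proof occupies the rest of the section. Let $\theta=\cf(\lambda)$ and let $\delta$ be the width of $j$. Since $j\image\theta\notin M$,
this set is not a bounded subset of $\lambda$, and so $\delta\leq\theta<\lambda$. The cardinal $\lambda$ is inaccessible in $M$, so that
$(\lambda^{<\lambda})^M=\lambda\leq j(\delta)$, and we may use the notation of \S\ref{Section.Regular}.

We shall treat the cases $\delta<\theta$ and $\delta=\theta$ separately at one point. If $\delta=\theta$, then $\delta$ is regular and
$j\image\delta$ is cofinal in $\lambda$, which implies that $\delta>\kappa$. Moreover, $j(\delta)=\lambda$ in this case. Indeed, every
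ordinal below $j(\delta)$ is $j(f)(a)$ for some $\alpha<\delta$, $a<j(\alpha)$ and $f:\alpha\to\delta$, and $f$ is bounded in $\delta$.

Define the {\it norm} $\norm{p}$ of a partial function $p$ from $j(\lambda)$ to $\lambda$ to be the least ordinal $\sigma$ with
$|p|\leq\sigma$ and $\ran(p)\of\sigma$. If $\mu$ is an infinite cardinal, then a union of at most $\mu$ compatible functions of norm at most
$\sigma$ has norm at most $\max(\mu,\sigma)$.

Our first lemma says that a function of small norm is too sparse to interfere with a maximal antichain, even when the function is not in
$M$. Suppose that $A\of\P$ is a maximal antichain, that $x\in M$ satisfies $x_A\of x\of j(\lambda)$, and that $e\in M$ is an injection of
$x$ into $\lambda$. Call a partial function $r$ from $x$ to $\lambda$ {\it $\beta$-small} if $e\image\dom(r)\of\beta$ and $\ran(r)\of\beta$.
For $\beta<\lambda$, every $\beta$-small function has norm at most $\beta$, and it belongs to $\Q$, because $e$ carries it to a subset of
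$\beta\times\beta$.

\begin{lemma}\label{Lemma.Sparse}
There is a function $g:\lambda\to\lambda$, definable in $M$ from $\lambda$, $A^*$, $x$ and $e$, with the following property. Whenever
$\omega\leq\sigma<\lambda$ and $r\in V$ is a partial function from $x$ to $\lambda$ with $\norm{r}\leq\sigma$, there is a $g(\sigma)$-small
$a\in A^*$ such that $r\cup a$ is a function.
\end{lemma}

\begin{proof}
Work first in $M$, where $\lambda$ is inaccessible. For $\beta<\lambda$ there are fewer than $\lambda$ many $\beta$-small functions, and each
is compatible with a member of $A^*$. So there is a least $h(\beta)$ with $\beta<h(\beta)<\lambda$ such that every $\beta$-small function is
compatible with an $h(\beta)$-small member of $A^*$. Given an infinite $\sigma<\lambda$, let $\beta_0=\sigma$ and
$\beta_{\xi+1}=h(\beta_\xi)$, take suprema at limits, and put $g(\sigma)=\beta_{|\sigma|^+}<\lambda$. For finite $\sigma$, put $g(\sigma)=0$.

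Now let $r\in V$ have norm at most $\sigma$. The set $e\image\dom(r)$ has size at most $|\sigma|$, and so it misses the interval
$[\beta_\xi,\beta_{\xi+1})$ for some $\xi<|\sigma|^+$. The restriction $r_0=r\restrict e^{-1}(\beta_\xi)$, where $e^{-1}(\beta)$ denotes
$\set{\eta\in x\st e(\eta)<\beta}$, is $\beta_\xi$-small. It is therefore compatible with a $\beta_{\xi+1}$-small $a\in A^*$. By the choice
of $\xi$ we have $\dom(a)\cap\dom(r)\of\dom(r_0)$, and so $r\cup a$ is a function.
\end{proof}

Say that an ordinal $\beta<\lambda$ {\it accommodates} an antichain $B\of\P$ if for every admissible $p$ with $\norm{p}<\beta$, there is
$a\in B^*$ such that $\norm{a}<\beta$ and $p\cup a$ is admissible. We do not require $B$ to be maximal.

\begin{lemma}\label{Lemma.Accommodate}
Let $A$, $x$, $e$ and $g$ be as above. Suppose that $\omega<\beta<\lambda$, that $\beta$ is closed under $g$, and that
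$\norm{\Delta\restrict e^{-1}(\beta)}<\beta$. If $B\of A$ and $B^*$ contains every $\beta$-small member of $A^*$, then $\beta$ accommodates
$B$.
\end{lemma}

\begin{proof}
Suppose that $p$ is admissible and $\norm{p}<\beta$. The function $r=(p\cup\Delta)\restrict e^{-1}(\beta)$ has norm at most $\sigma$ for some
infinite $\sigma<\beta$. By lemma \ref{Lemma.Sparse}, there is a $g(\sigma)$-small $a\in A^*$ compatible with $r$. Since $g(\sigma)<\beta$,
we have $\norm{a}<\beta$ and $a\in B^*$. Also $\dom(a)\of e^{-1}(\beta)$, and so $p\cup\Delta\cup a$ is a function.
\end{proof}

Next we fix a schedule for meeting the antichains. If $\delta<\theta$, let $\seq{\lambda_i\st i<\theta}$ be any continuous increasing
sequence cofinal in $\lambda$ with $\lambda_0\geq\theta$. If $\delta=\theta$, let $\lambda_i=\max(\theta,\sup j\image i)$ for $i<\theta$. In
either case the sequence is continuous, nondecreasing and cofinal in $\lambda$. Let $\mu_i=2^{|\lambda_i|}$.

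\begin{lemma}\label{Lemma.Schedule}
For every maximal antichain $A\of\P$, there are $i<\theta$ and $B\of A$ with $\supp(B)\of\lambda_i$, such that $B$ is accommodated by some
$\beta\leq\lambda_{i+1}$ with $\cf(\beta)>\mu_i$.
\end{lemma}

\begin{proof}
Let $X=\supp(A)$. In each case we shall choose $x$ and $e$, and let $g$ be given by lemma \ref{Lemma.Sparse}. For infinite $\sigma<\lambda$,
we then let $g^*(\sigma)$ be the least ordinal of cofinality $(2^{|\sigma|})^+$ that is closed under $g$, and we let $g^*(\sigma)=0$ for
finite $\sigma$. This definition can be made in $M$, and so $g^*\in M$ maps $\lambda$ into $\lambda$. The desired ordinal will be
$\beta=g^*(\lambda_i)$ for a suitable $i$. Note that $\cf(\beta)>\mu_i>\lambda_i$.

Suppose first that $\delta<\theta$. Since $|X|\leq\delta$, there is $i_0$ with $X\of\lambda_{i_0}$. Let $x=x_A$ and let $e\in M$ be any
injection of $x$ into $\lambda$. As $\lambda$ is inaccessible in $M$, there is an ordinal $\beta'$ of cofinality $\theta^+$, closed under
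$g^*$, with $\lambda_{i_0}<\beta'<\lambda$. By continuity and the cofinality of $\beta'$, the first index at which the sequence reaches
$\beta'$ is a successor. So $\lambda_i<\beta'\leq\lambda_{i+1}$ for some $i\geq i_0$, and hence $\beta=g^*(\lambda_i)<\lambda_{i+1}$. Because
$x\of j(X)$, we have $\norm{\Delta\restrict x}\leq\lambda_i<\beta$. By lemma \ref{Lemma.Accommodate}, therefore, $\beta$ accommodates $B=A$.

Suppose next that $\delta=\theta$, so that $j(\delta)=\lambda$. Fix an injection $e_0:X\to\delta$, and let $x=j(X)$ and $e=j(e_0)$. The set
$A^*$ is the image under $j$ of the part of $A$ in the summand $\Fn(\lambda,\delta,\delta)$. Thus $\lambda$, $A^*$, $x$ and $e$ all lie in
the range of $j$, and so $g^*=j(g_0)$ for some $g_0:\delta\to\delta$. For $i<\delta$, let $X_i=\set{\alpha\in X\st e_0(\alpha)<i}$. For all
$i$ in a club subset of $\delta$,
$$i\text{ is closed under }g_0,\qquad X_i\of\lambda_i\qquad\text{and}\qquad\lambda_i=\sup j\image i.$$
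Choose such an $i$ of cofinality $\kappa$, which is possible since $\delta>\kappa$. Then $j$ is discontinuous at $i$, so that
$\lambda_i<j(i)<\lambda_{i+1}$. Since $j(i)$ is closed under $g^*$, we obtain $\beta=g^*(\lambda_i)<j(i)$. It follows that
$$e^{-1}(\beta)\of j(X_i)\of j(\lambda_i).$$
The first inclusion gives $\norm{\Delta\restrict e^{-1}(\beta)}\leq\lambda_i<\beta$. The second shows that every $\beta$-small member of
$A^*$ lies in $B^*$, where $B=\set{p\in A\st\dom(p)\of\lambda_i}$. So $\beta$ accommodates $B$ by lemma \ref{Lemma.Accommodate}.
\end{proof}

\begin{proof}[Proof of theorem \ref{Theorem.Singular}]
We build an increasing sequence $\seq{p_i\st i<\theta}$ of admissible functions with $\norm{p_i}\leq\lambda_i$. Begin with $p_0=\emptyset$ and
take unions at limits, which preserves the bound because $\lambda_i\geq\theta$.

Given $p_i$, consider the antichains $B\of\P$ with $\supp(B)\of\lambda_i$ that are accommodated by some ordinal $\beta_B\leq\lambda_{i+1}$ of
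cofinality greater than $\mu_i$. There are at most $|\lambda_i|^\delta\leq\mu_i$ of them. Fix $\beta_B$ for each, and well-order these
antichains in such a way that $B\mapsto\beta_B$ is nondecreasing. By recursion along this order, we choose $a_B\in B^*$ with
$\norm{a_B}<\beta_B$, keeping the union of $p_i$ with the chosen conditions admissible. When we come to $B$, the union built so far consists
of at most $\mu_i$ functions, each of norm less than $\beta_B$. Since $\cf(\beta_B)>\mu_i$, this union also has norm less than $\beta_B$. So
$a_B$ exists, because $\beta_B$ accommodates $B$. Let $p_{i+1}$ be the union of $p_i$ with all the $a_B$. If any antichain was considered,
then $\mu_i<\lambda_{i+1}$, and so in any case $\norm{p_{i+1}}\leq\lambda_{i+1}$.

By lemma \ref{Lemma.Schedule}, every maximal antichain $A$ has a subset $B$ that is considered at some stage. Hence $\bigcup_{i<\theta}p_i$
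extends a member of $B^*\of A^*$. Lemma \ref{Lemma.Admissible} gives a Boolean factor with $\lambda\of\ran(k)$, and since $j$ is generated by
$\lambda$, this factor is $j$.
\end{proof}

When $\lambda=j(\kappa)$, the forcing $\Q$ is the image of $\Fn(\lambda,\kappa,\kappa)$. In this case the ultrafilter concentrates on the
algebra for adding $\lambda$ many Cohen subsets to $\kappa$, and we have built in $V$ an $M$-generic filter for the image of that forcing,
with no hypothesis on cardinal arithmetic or squares.

\section{Extenders that are not Boolean ultrapowers}\label{Section.Obstruction}

We now show that the condition on $j\image\cf(\lambda)$ is necessary. We rely on the theorem, due to Woodin and proved in \cite{HKP12}, that
there is no nontrivial elementary embedding $j:W[G]\to W$ from a set-forcing extension of a model of \ZFC\ to its ground model, where $j$ is
a class of $W[G]$.

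\begin{theorem}\label{Theorem.Obstruction}
Suppose that $j:V\to M$ is a strong extender embedding of length $\lambda$, a singular strong limit cardinal. If $j\image\cf(\lambda)\in M$,
then $j$ is not a Boolean ultrapower.
\end{theorem}

\begin{proof}
Suppose that it is, and let $M[G]\of V$ be the accompanying forcing extension. Let $\seq{\alpha_i\st i<\cf(\lambda)}$ be an increasing
sequence of infinite cardinals cofinal in $\lambda$, and let $\delta_i\leq\alpha_i$ be least with $j(\delta_i)\geq\alpha_i$. Then
$j\image\delta_i\of\alpha_i$, so that $j\image\delta_i\in M$. By theorem \ref{Theorem.HS}(2), the model $M[G]$ is closed under
$\delta_i$-sequences for every $i$, and also under $\cf(\lambda)$-sequences. Let
$$E_i=\set{\seq{a,b,R}\st a,b<\alpha_i,\ R\of\delta_i\times\delta_i\text{ and }\seq{a,b}\in j(R)}.$$
Since $\lambda$ is a strong limit, each $E_i$ is in $H_\lambda\of M$. So the sequence of all $\seq{\alpha_i,\delta_i,E_i}$ is in $M[G]$.

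Fix an ordinal $\tau>0$. The set of triples $\seq{i,f,a}$ with $f:\delta_i\to\tau$ and $a<\alpha_i$ belongs to $M[G]$, and the corresponding
values $j(f)(a)$ are exactly the ordinals below $j(\tau)$. For two such triples,
$$j(f)(a)\leq j(f')(a')\quad\text{if and only if}\quad\seq{a,a',\set{\seq{\xi,\zeta}\st f(\xi)\leq f'(\zeta)}}\in E_{\max(i,i')}.$$
Hence $M[G]$ contains this prewellordering of the triples and its rank function $\seq{i,f,a}\mapsto j(f)(a)$. Using the constant functions,
we see that $j\restrict\tau\in M[G]$. Consequently every $Y\of\tau$ is in $M[G]$, as $Y=\set{\xi<\tau\st j(\xi)\in j(Y)}$. Since $\tau$ was
arbitrary, $V=M[G]$. But then $j:M[G]\to M$ contradicts Woodin's theorem.
\end{proof}

Theorems \ref{Theorem.Regular}, \ref{Theorem.Singular} and \ref{Theorem.Obstruction} together give the main result.

\begin{theorem}[Main theorem]\label{Theorem.Main}
Suppose that $j:V\to M$ is a strong extender embedding of length $\lambda$.
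\begin{enumerate}
 \item If $\lambda$ is regular, then $j$ is a Boolean ultrapower.
 \item If $\lambda$ is a singular strong limit cardinal and $j\image\cf(\lambda)\in M$, then $j$ is not a Boolean ultrapower.
 \item If $\lambda$ is a singular strong limit cardinal, regular in $M$, and $j\image\cf(\lambda)\notin M$, then $j$ is a Boolean
     ultrapower.
\end{enumerate}
For short $j$, the condition $j\image\cf(\lambda)\notin M$ is equivalent to $\cf(\lambda)>\kappa$.
\end{theorem}

\begin{proof}
Only the last sentence remains. Let $\theta=\cf(\lambda)$. If $\theta\leq\kappa$, then $j\image\theta=\theta\in M$. If $\theta>\kappa$, then
$j\image\theta$ is cofinal in $j(\theta)$, since $M$ is generated using functions on $\kappa$. But $j(\theta)$ is regular in $M$ and
$\theta\leq j(\kappa)<j(\theta)$, so $j\image\theta\notin M$.
\end{proof}

\section{Lengths that are singular in the target model}\label{Section.Squares}

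The main theorem gives no positive result when $\lambda$ is singular in $M$. For short extenders, this case can be handled under additional
hypotheses. The method of this section is not ours. The reduction to an injection that is locally in $M$ is due to Ben Shalom \cite{BS17},
and the use of square sequences to obtain one for all $\lambda$ is due to Gitik and Keshet \cite{GK26}. Since they work over a prepared
forcing extension and toward a different conclusion, we give a direct proof of the version that we need.

\begin{theorem}\label{Theorem.Squares}
Suppose that $2^\kappa=\kappa^+$, that $j:V\to M$ is generated by some $\lambda_0<j(\kappa)$, and that ${}^\kappa M\of M$. Let
$\lambda=|j(\kappa)|$, and assume that $\square_\nu$ and $\nu^\kappa=\nu^+$ hold for every singular cardinal $\nu<\lambda$ of cofinality
$\kappa$. Then $j$ is the Boolean ultrapower by an ultrafilter on $\RO(\Fn(\lambda,\kappa,\kappa))$.
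\end{theorem}

We assume these hypotheses in the next two lemmas. Note that $\lambda^\kappa=\lambda$, by the closure of $M$, and so $\cf(\lambda)>\kappa$.

\begin{lemma}\label{Lemma.Decomposition}
For every cardinal $\nu$ with $\kappa<\nu\leq\lambda$, there is a sequence of at most $\lambda$ many sets $Z_\beta\of\nu$, indexed by an
ordinal at most $\lambda$ and each of size less than $\nu$, such that $j(\nu)=\bigcup_\beta j(Z_\beta)$ and for every
$X\in[\nu]^{\leq\kappa}$, the function $\eta\mapsto\min\set{\beta\st\eta\in j(Z_\beta)}$ takes at most $\kappa$ values on $j(X)$.
\end{lemma}

\begin{proof}
Observe that if this function takes the value $\beta$ on $j(X)$, then $X\cap Z_\beta$ is not contained in any earlier $Z_{\beta'}$. If
$\cf(\nu)\neq\kappa$, then $j$ is continuous at $\nu$, and we let $Z_\beta=\beta$ for $\beta<\nu$. Every value $\beta$ taken on $j(X)$ then
equals $\sup\set{\alpha+1\st\alpha\in X\cap\beta}$, and there are at most $\kappa$ such $\beta$.

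Suppose that $\cf(\nu)=\kappa$, so that $\nu^+\leq\lambda$. Fix increasing cardinals $\seq{\nu_i\st i<\kappa}$ cofinal in $\nu$ with
$\nu_0\geq\kappa$, an enumeration $\seq{Y_\alpha\st\alpha<\nu^+}$ of $[\nu]^{\leq\kappa}$, and a $\square_\nu$-sequence $\seq{C_\alpha}$ in
which every $C_\alpha$ has order type less than $\nu$. For $i<\kappa$, let $Z_{0,i}=\emptyset$ and $Z_{\alpha+1,i}=Z_{\alpha,i}\cup Y_\alpha$.
At a limit $\alpha$, let $Z_{\alpha,i}=\bigcup_{\beta\in C_\alpha}Z_{\beta,i}$ if $|C_\alpha|\leq\nu_i$, and $Z_{\alpha,i}=\emptyset$
otherwise. By induction, $|Z_{\alpha,i}|\leq\nu_i$, the sets $Z_{\alpha,i}$ increase with $i$, and for $\beta<\alpha$ we have $Z_{\beta,i}\of
Z_{\alpha,i}$ for all large $i$. Order these sets lexicographically, in type $\nu^+$. Their images cover $j(\nu)$, because every
$\eta<j(\nu)$ lies in some $j(Y_\alpha)$.

Fix $X\in[\nu]^{\leq\kappa}$ and let $I_\alpha=\set{W\of X\st W\of Z_{\alpha,i}\text{ for some }i}$. These families increase with $\alpha$. By
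the initial observation, it suffices to show that $I_\alpha\neq\bigcup_{\beta<\alpha}I_\beta$ for at most $\kappa$ many $\alpha$. Otherwise,
let $\alpha<\nu^+$ be the supremum of the first $\kappa^+$ such ordinals. By the coherence of the square sequence, each nonempty
$Z_{\alpha,i}$ is the increasing union of the sets $Z_{\beta,i}$ for $\beta$ a limit point of $C_\alpha$. Since $\cf(\alpha)=\kappa^+$, there
is for each $i$ some $\beta_i<\alpha$ with $X\cap Z_{\alpha,i}\of Z_{\beta_i,i}$. Then $\beta=\sup_i\beta_i<\alpha$ and $I_\alpha=I_\beta$,
contrary to the choice of $\alpha$.
\end{proof}

\begin{lemma}\label{Lemma.Injection}
There is an injection $\pi:j(\lambda)\to j(\kappa)$ such that $\pi\restrict j(X)\in M$ for all $X\in[\lambda]^{\leq\kappa}$.
\end{lemma}

\begin{proof}
We construct such injections on $j(\nu)$ by induction on the cardinals $\nu$ with $\kappa\leq\nu\leq\lambda$, beginning with the identity on
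$j(\kappa)$. For $\nu>\kappa$, take the sets $Z_\beta$ of lemma \ref{Lemma.Decomposition}. By induction, after injecting $Z_\beta$ into a
smaller cardinal, there are injections $\pi_\beta:j(Z_\beta)\to j(\kappa)$ with $\pi_\beta\restrict j(X)\in M$ for all
$X\in[Z_\beta]^{\leq\kappa}$. For $\eta<j(\nu)$, let $\beta$ be least with $\eta\in j(Z_\beta)$, and let $\pi(\eta)<j(\kappa)$ be the
G\"odel code of $\seq{\beta,\pi_\beta(\eta)}$. Given $X\in[\nu]^{\leq\kappa}$, let $I$ be the set of those $\beta$ used on $j(X)$. Then
$|I|\leq\kappa$, so the sequence $\seq{\pi_\beta\restrict j(X\cap Z_\beta)\st\beta\in I}$ is in $M$, and it determines $\pi\restrict j(X)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{Theorem.Squares}]
Let $\C=j(\Fn(\kappa,\kappa,\kappa))$. Each open dense subset of $\C$ in $M$ is $j(f)(a)$, where $a<\lambda_0$ and $f$ is one of the
$\kappa^+$ many $\kappa$-sequences of open dense sets. For each $f$, the set $\bigcap_{a<\lambda_0}j(f)(a)$ is dense, as $\C$ is
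${<}j(\kappa)$-closed in $M$. Since ${}^\kappa M\of M$, we can meet these $\kappa^+$ sets with a descending sequence, whose union is an
$M$-generic function $c:j(\kappa)\to j(\kappa)$.

Enumerate $j(\kappa)$ as $\seq{z_\alpha\st\alpha<\lambda}$ and define $s:j(\lambda)\to j(\kappa)$ by $s(j(\alpha))=z_\alpha$, and
$s(\eta)=c(\pi(\eta))$ for $\eta\notin j\image\lambda$. Let $A$ be a maximal antichain of $\Fn(\lambda,\kappa,\kappa)$, with support $X$, so
that $|X|\leq\kappa$. The objects $d=s\restrict j\image X$, $x=j(X)\setminus j\image X$ and $\pi\restrict x$ are all in $M$. Hence so is
$$D=\set{q\in\C\st d\cup(q\circ(\pi\restrict x))\text{ extends a member of }j(A)}.$$
This set is dense. Indeed, given $q$, choose $a\in j(A)$ compatible with $d\cup(q\circ(\pi\restrict x))$, and add to $q$ the pairs
$\seq{\pi(\eta),a(\eta)}$ for $\eta\in x\cap\dom(a)$; the result is a condition because $\pi$ is injective. Since $c$ extends a member of
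$D$, the function $s$ extends a member of $j(A)$. Apply lemma \ref{Lemma.Factor} to the set of conditions contained in $s$. As in lemma
\ref{Lemma.Admissible}, every $z_\alpha$ is in $\ran(k)$, and so the resulting factor is $j$.
\end{proof}

\begin{corollary}\label{Corollary.Classification}
Assume the \GCH, and that $\square_\nu$ holds for all singular $\nu$ of cofinality $\kappa$. A short strong extender embedding with critical
point $\kappa$ and length $\lambda$ is a Boolean ultrapower if and only if $\cf(\lambda)>\kappa$.
\end{corollary}

\begin{proof}
Theorem \ref{Theorem.Main} covers every case except that where $\cf(\lambda)>\kappa$ and $\lambda$ is singular in $M$. In that case
$\lambda<j(\kappa)$ and ${}^\kappa\lambda\of H_\lambda\of M$. A sequence $\seq{j(f_\xi)(a_\xi)\st\xi<\kappa}$ can be computed from
$j(\seq{f_\xi\st\xi<\kappa})$ and $\seq{a_\xi\st\xi<\kappa}$, and so ${}^\kappa M\of M$. Now apply theorem \ref{Theorem.Squares}.
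\end{proof}

\section{Large cardinals witnessed by Boolean ultrapowers}\label{Section.LargeCardinals}

We return to \ZFC. In order to witness a large cardinal property we are free to pass to a factor of the given embedding, and this allows us
to avoid the case left open by the main theorem. We refer to \cite{Kan03} for the large cardinal notions.

\begin{theorem}\label{Theorem.Strong}
Suppose that $j:V\to M$ has critical point $\kappa$, that $\kappa\leq\theta<j(\kappa)$ and that $V_{\theta+2}\of M$. Then $j$ has a Boolean
factor $j_U:V\to N$, by an ultrafilter on a $\kappa^+$-c.c.\ algebra of size $|V_{\theta+1}|^+$, such that $j_U$ has critical point $\kappa$,
$\theta<j_U(\kappa)$, $V_{\theta+1}\of N$, and $k$ fixes $V_{\theta+1}$ pointwise.
\end{theorem}

\begin{proof}
Let $\nu=|V_{\theta+1}|=2^{|V_\theta|}$ and $\lambda=\nu^+$. Bounded subsets of $\lambda$ are coded by subsets of $V_{\theta+1}$, and so $j$
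is $\lambda$-strong and $M$ computes $\nu$ and $\lambda$ correctly. Since $j(\kappa)$ is inaccessible in $M$, we have
$(\lambda^{<\lambda})^M<j(\kappa)$. Also $\nu^\kappa=\nu$, and so $\lambda^\kappa=\lambda$. Theorem \ref{Theorem.RegularFactor}, with
$\delta=\kappa$, gives a Boolean factor with $\lambda\of\ran(k)$. The remaining claims follow from the observations at the end of
\S\ref{Section.Review} and the equation $k\circ j_U=j$.
\end{proof}

Under the \GCH\ it is enough to assume $V_{\theta+1}\of M$, for we may then run the same argument with $\lambda=|V_{\theta+1}|$, obtaining
an algebra of that size. For $\theta>\kappa$, these Boolean ultrapowers are not classical. If one were, then by \cite[\S12]{HS12} it would
be the ultrapower by a measure on one of the antichains, which have size at most $\kappa$, and so $N$ could not include $V_{\kappa+2}$.

\begin{corollary}
The definitions of strong, Woodin and Shelah cardinals are unchanged if the witnessing embeddings are required to be Boolean ultrapowers.
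\end{corollary}

\begin{proof}
For strong cardinals this is immediate from theorem \ref{Theorem.Strong}. Since $k$ fixes $V_{\theta+1}$ pointwise, we have $j_U(A)\cap
V_\theta=j(A)\cap V_\theta$ for every set $A$. So strongness for $A$ is preserved, and this handles Woodin cardinals by
\cite[theorem 26.14]{Kan03}. Suppose that $\kappa$ is Shelah and $f:\kappa\to\kappa$. Take a witness $j$ for the function
$\xi\mapsto\max(f(\xi),\xi)+2$, and apply the theorem with $\theta=\max(j(f)(\kappa),\kappa)$. Then $j_U(f)(\kappa)=j(f)(\kappa)$, since $k$
fixes the ordinals up to $\theta$, and so $V_{j_U(f)(\kappa)}\of N$.
\end{proof}

Recall that $\kappa$ is {\it $n$-superstrong} if there is $j:V\to M$ with critical point $\kappa$ and $V_{j^n(\kappa)}\of M$. It is {\it
almost $n$-huge} if one can have $M$ closed under sequences of length less than $j^n(\kappa)$. In either situation, an induction shows that
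$j^m(\kappa)$ is inaccessible for every $m<n$.

\begin{theorem}\label{Theorem.Superstrong}
For $1\leq n<\omega$, every $n$-superstrong cardinal has an $n$-superstrongness embedding that is a Boolean ultrapower.
\end{theorem}

\begin{proof}
Let $j:V\to M$ be an $n$-superstrongness embedding and let $\delta=j^{n-1}(\kappa)$. Define
$$\lambda=\sup\set{j(f)(\kappa)\st f:\kappa\to\kappa}\quad\text{if }n=1,\qquad\qquad\lambda=\sup j\image\delta\quad\text{if }n>1.$$
Then $\delta<\lambda\leq j(\delta)$, and $\lambda$ is a limit of cardinals of $M$. So $S=\set{j(f)(a)\st f\in V,\ a<\lambda}$ is an elementary
substructure of $M$. We claim that $S\cap j(\delta)=\lambda$. Let $f:\delta\to\delta$ and $a<\lambda$. If $n=1$, then $a<j(g)(\kappa)$ for
some $g:\kappa\to\kappa$, and $j(f)(a)<j(f')(\kappa)$, where $f'(\xi)=\sup\set{f(\zeta)+1\st\zeta<g(\xi)}$. If $n>1$, then $a<j(\alpha)$ for
some $\alpha<\delta$, and $j(f)(a)\leq j(\sup f\image\alpha)<\lambda$. This proves the claim.

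Let $N$ be the transitive collapse of $S$ and $i:V\to N$ the induced embedding. Then $i$ is generated by $\lambda$, it agrees with $j$ on
$\delta$, and $i(\delta)=\lambda$. Hence $i^n(\kappa)=\lambda$, which is inaccessible in $N$. For $\beta<\lambda$, the cardinal $|V_\beta|^M$
lies in $S\cap j(\delta)=\lambda$, and so $V_\beta=V_\beta^M\of N$. Thus $V_\lambda\of N$, the cardinal $\lambda$ is a strong limit in $V$,
and $i$ is both an $n$-superstrongness embedding and a strong extender embedding of length $\lambda$.

If $n=1$, then $i$ is short. Also $\cf(\lambda)>\kappa$, because for any functions $f_\zeta:\kappa\to\kappa$, $\zeta<\kappa$, the function
$f(\xi)=\sup_{\zeta<\xi}f_\zeta(\xi)+1$ satisfies $j(f)(\kappa)>j(f_\zeta)(\kappa)$ for all $\zeta$. If $n>1$, then
$\cf(\lambda)=\delta<\lambda$, and $i\image\delta\notin N$, since it is cofinal in $\lambda$. In both cases, $i$ is a Boolean ultrapower by
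theorem \ref{Theorem.Main}.
\end{proof}

The generators of an almost hugeness embedding are not below its strength, but here the closure of the target model allows the familiar
diagonalization for the L\'evy collapse.

\begin{theorem}
For $1\leq n<\omega$, every almost $n$-hugeness embedding has a Boolean factor that is an almost $n$-hugeness embedding with the same
critical point and the same value $j^n(\kappa)$.
\end{theorem}

\begin{proof}
Let $\delta=j^{n-1}(\kappa)$ and $\lambda=j(\delta)$, where ${}^{<\lambda}M\of M$. Then $\lambda$ is inaccessible. Let $\P$ consist of the
partial functions $p$ on $[\delta,\lambda)$ of size less than $\delta$ with $p(\alpha)\in P_\delta(\alpha)$. This forcing is separative and
${<}\delta$-closed, and it is $\lambda$-c.c.\ by a $\Delta$-system argument. So it has $\lambda$ maximal antichains, each with bounded
support. Let $\Gamma=\set{\seq{j(\alpha),j\image\alpha}\st\delta\leq\alpha<\lambda}$.

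We build an increasing $\lambda$-sequence of conditions in $j(\P)$ that agree with $\Gamma$, taking unions at limits by the closure of $M$.
Given such a condition $p$ and a maximal antichain $A$ with support contained in $\alpha<\lambda$, the function
$(p\cup\Gamma)\restrict j(\alpha)$ has size less than $\lambda$ and so is in $j(\P)$. It is compatible with some $a\in j(A)$, and we pass to
$p\cup a$. After treating every $A$, let $s$ be the union of $\Gamma$ and all these conditions. Applying lemma \ref{Lemma.Factor} to the
conditions contained in $s$, we get a Boolean factor $j_U:V\to N$ with $j\image\alpha\in\ran(k)$ for $\delta\leq\alpha<\lambda$.

The same then holds for $\alpha<\delta$, as $j\image\alpha=(j\image\delta)\cap j(\alpha)$. Taking order types, we see that
$\lambda\of\ran(k)$. So $j_U$ agrees with $j$ on $\delta+1$. Furthermore, $k^{-1}(j\image\alpha)=j_U\image\alpha$, and so this set is in $N$
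for every $\alpha<\lambda$. By theorem \ref{Theorem.HS}(2), we conclude that ${}^{<\lambda}N\of N$.
\end{proof}

In contrast with theorem \ref{Theorem.Superstrong}, the extenders at level $\omega$ cannot be realized.

\begin{corollary}\label{Corollary.I2}
Suppose that $j:V\to M$ is generated by $\lambda=\sup_n j^n(\kappa)$ and that $V_\lambda\of M$. Then $j$ is not a Boolean ultrapower.
\end{corollary}

\begin{proof}
The cardinal $\lambda$ is a strong limit of cofinality $\omega$, and $j\image\omega=\omega\in M$. Apply theorem \ref{Theorem.Obstruction}.
\end{proof}

This does not rule out a Boolean ultrapower having such an embedding as a proper factor.

\begin{question}
Can a well-founded Boolean ultrapower $j:V\to M$ have $V_\lambda\of M$, where $\lambda$ is the supremum of its critical sequence?
\end{question}

Finally, we do not know whether the combinatorial hypotheses of \S\ref{Section.Squares} are needed when the length is singular in the target
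model. A natural test case is $\lambda=\beth_{\kappa^+}$.

\begin{question}
Does \ZFC, or $\ZFC+\GCH$, prove that every short strong extender embedding with critical point $\kappa$ and length of cofinality greater
than $\kappa$ is a Boolean ultrapower?
\end{question}

\end{document}
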